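\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,algorithm,algorithmic,enumerate}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\title{The least decision tree complexity of a graph property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the minimum decision tree complexity of a non-trivial graph property on $n$ vertices is $(\frac{14}{3}+o(1))n$.
\end{abstract}

\section{Introduction}

The \textit{decision tree complexity} $D(f)$ of a graph property $f$ is the number of adjacency queries needed, in the worst case, to decide whether a graph on $n$ vertices has the property. Its study goes back to Rosenberg \cite{Rosenberg}. For non-trivial \textit{monotone} properties, Rivest and Vuillemin \cite{RV} proved that $D(f)=\Omega(n^2)$, and Kahn, Saks and Sturtevant \cite{KSS} proved that all $\binom n2$ queries are needed when $n$ is a prime power.

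Without monotonicity, far fewer queries may suffice. In $1974$, Best, van Emde Boas and Lenstra \cite{BEL} showed that the \textit{scorpion graphs} (defined in section $2$) can be recognized with $6n$ queries. Scorpions have been the standard example of an easy property ever since, and were recently used to refute a conjecture on counting induced subgraphs \cite{CDN}. In the other direction, Bollob\'as and Eldridge \cite{BE} proved in $1978$ that every non-trivial property needs $2n-4$ queries; see also \cite[Chapter VIII]{Bollobas}. As far as we know, neither constant has been improved. This leaves the following question.

\begin{problem}\label{problem}
Let $\mu(n)$ be the minimum of $D(f)$ over all non-trivial graph properties $f$ on $n$ vertices. What is the asymptotic value of $\mu(n)$?
\end{problem}

The corresponding question for \textit{sensitivity} was raised by Tur\'an \cite{Turan}. His lower bound $\lfloor n/4\rfloor$ was improved to $\frac{6}{17}n$ by Sun \cite{Sun}, and to $\lfloor n/2\rfloor$, for large $n$, by Karpas \cite{Karpas}. Some non-trivial properties have sensitivity $n-1$, so no bound of this kind can help with Problem \ref{problem} directly. The method of \cite{Karpas} does help, and we use it to answer the question.

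\begin{theorem}\label{main}
$\mu(n)=(\frac{14}{3}+o(1))n$. More precisely:
\begin{enumerate}[(a)]
\item For $n\geq 5$, scorpion graphs can be recognized with at most $\frac{14}{3}n+40$ queries.
\item For every $\varepsilon_0>0$ and all sufficiently large $n$, every non-trivial graph property $f$ on $n$ vertices has $D(f)>(\frac{14}{3}-\varepsilon_0)n$.
\end{enumerate}
\end{theorem}

Karpas, building on Tur\'an and Sun, starts from an extremal graph with the property and turns spare vertices into copies of a piece of it. No step can change the value of $f$, because each step has too many symmetric versions. He then dismantles the original piece, which contradicts extremality. His steps change a single edge, and are too weak when several times $n$ queries are allowed. Ours change all pairs between a constant number of twins and a linear number of twins, and our extremal graph has as few nearly isolated or nearly universal vertices as possible. The copying argument (Claim \ref{cloning}) then shows that about $3n$ queries are needed to verify the property, even when these special vertices are known. An adversary forces another $\frac53n$ queries to be spent on finding them.

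Section $2$ contains the definitions, with the non-standard ones in subsection $2.2$. Theorem \ref{main} is proved in section $3$, and section $4$ lists some open problems.

\section{Preliminaries and Definitions}

\subsection{Standard Definitions}

All graphs have vertex set $V=[n]$, unless stated otherwise.

\begin{definition}
A \textit{graph property} is a function $f$ from graphs to $\{0,1\}$ that takes equal values on isomorphic graphs. It is \textit{non-trivial} if it is not constant. A \textit{query} asks whether a given pair of vertices is an edge. $D(f)$ is the least number such that some deterministic adaptive algorithm computes $f$ with at most $D(f)$ queries on every graph.
\end{definition}

The properties $1-f$ and $G\mapsto f(\overline G)$ have the same complexity as $f$. We call the second one the \textit{complement} of $f$.

\begin{definition}
A set $A\subseteq V$ is a \textit{twin set} of $G$ if every permutation of $A$, extended by the identity, is an automorphism of $G$.
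\end{definition}

\begin{definition}
A graph on $n\geq5$ vertices is a \textit{scorpion} if it has distinct vertices $s,t,b$ (\textit{sting}, \textit{tail} and \textit{body}) such that the only neighbour of $s$ is $t$, the only neighbours of $t$ are $s$ and $b$, and the only non-neighbour of $b$ is $s$.
\end{definition}

Being a scorpion is a non-trivial graph property.

\subsection{Non-standard Definitions and Notations}

\begin{definition}
A \textit{partial graph} $\Gamma$ is a set of pairs of vertices, each with a sign, $+$ for an edge or $-$ for a non-edge. A graph $G$ is a partial graph containing all pairs, and $G(uv)$ is the sign of $uv$. We say that $G$ \textit{completes} $\Gamma$ if $\Gamma\subseteq G$. Two partial graphs are \textit{compatible} if they have a common completion.

Vertices $u,v$ are \textit{linked} in $\Gamma$ if $uv$ is a pair of $\Gamma$, of either sign, and $d_\Gamma(v)$ is the number of vertices linked to $v$. A vertex $u\neq v$ is a \textit{possible neighbour} of $v$ if $uv$ is not a negative pair of $\Gamma$, and a \textit{possible non-neighbour} if $uv$ is not a positive pair.
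\end{definition}

We call $\Gamma$ \textit{sparse} if $|\Gamma|\leq 5n$. In that case, at most $10n/K$ vertices have $d_\Gamma(v)>K$.

\begin{definition}
$\Gamma$ is a \textit{certificate} for $G$ if $G$ completes $\Gamma$ and $f$ is constant on the completions of $\Gamma$. Given $f$, we fix an optimal algorithm for it. The queries made on input $G$, with their answers, form the \textit{transcript} of $G$. This is a certificate for $G$ with at most $D(f)$ pairs.
\end{definition}

The edges of any graph can be signed so that, at each vertex, the numbers of the two signs differ by at most $2$. (Join the vertices of odd degree to a new vertex, and alternate signs along Euler tours.) Signing the pairs missing from $\Gamma$ in this way gives a \textit{balanced completion} of $\Gamma$. A vertex with $\ell$ possible neighbours in $\Gamma$ has at least $\ell/2-1$ neighbours in a balanced completion, and likewise for non-neighbours.

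\begin{definition}
A vertex of a graph is \textit{$\gamma$-low} if it has fewer than $\gamma n$ neighbours, and \textit{$\gamma$-high} if it has fewer than $\gamma n$ non-neighbours. It is \textit{$\gamma$-extreme} if it is $\gamma$-low or $\gamma$-high.
\end{definition}

\section{Proof of Main Theorem}

\subsection{The upper bound}

Like the algorithm of \cite{BEL}, ours eliminates candidates for the body against candidates for the sting. The saving comes from the first step, and from handling separately the few answers that can mislead.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Whenever we mention $s,t,b$, we assume that the input is a scorpion with these special vertices. Steps 1--4 locate $s$ or $b$, and Step 5 checks the result.

\medskip\noindent\textbf{Step 1.}
Split $V$ into triples and at most two leftover vertices. In each triple choose a \textit{centre} $u$, call the other vertices $v,w$ the \textit{ends}, and query $uv$ and $uw$. The triple has type $++$, $+-$ or $--$, according to the answers. In type $+-$ we name the ends so that $uv$ is the edge. Query four pairs at each leftover vertex. If at least three are edges, the vertex is neither $s$ nor $t$. Otherwise it is not $b$.

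Now form two lists. The list $\cB$ contains, in this order, the centres of the $++$ triples, their ends, the ends $v$ of the $+-$ triples, and the leftover vertices that had at least three edges. The list $\cS$ contains all other vertices, with the centres of the $--$ triples first. Observe that:
\begin{itemize}
\item If $s$ or $t$ is in $\cB$, then it lies in a triple and has a neighbour there.
\item If $b$ is in $\cS$, then it lies in a triple and has a non-neighbour there, which must be $s$.
\end{itemize}

\medskip\noindent\textbf{Step 2.}
Run Algorithm \ref{duels}. We call each of its queries a \textit{duel}, in which the deleted vertex is \textit{beaten} by the other.

\begin{algorithm}[ht]
\caption{Duels}\label{duels}
\begin{algorithmic}
\STATE $y$ is initially undefined
\WHILE{$\cS$ is not empty}
\STATE $z\gets$ the first vertex of $\cS$
\IF{$y$ is undefined}
\STATE $y\gets$ the first vertex of $\cB$ not in the same triple as $z$; if there is none, stop
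\ENDIF
\STATE Query $yz$
\IF{$yz$ is an edge}
\STATE Delete $z$ from $\cS$
\ELSE
\STATE Delete $y$ from $\cB$, and make $y$ undefined
\ENDIF
\ENDWHILE
\end{algorithmic}
\end{algorithm}

If $\cS$ ends up empty, let $y^*$ be the final value of $y$, if it is defined. Otherwise let $z^*$ be the first vertex of $\cS$. In this second case at most one vertex remains in $\cB$, and if one does we call it $y^*$.

\medskip\noindent\textbf{Step 3.}
A \textit{guess} is an ordered pair $(y,z)$ of vertices. It is \textit{true} if $(y,z)=(b,s)$. List the following guesses.
\begin{itemize}
\item In a $++$ triple: $(v,w)$ if $v$ is still in $\cB$, and $(w,v)$ if $w$ is still in $\cB$.
\item In a $+-$ triple: $(u,w)$ if $w$ is still in $\cS$, and $(w,u)$ if $u$ is still in $\cS$.
\item In a $--$ triple whose centre is still in $\cS$: query $vw$, and if it is an edge, list $(v,u)$ and $(w,u)$. Note that here $v$ and $w$ are still in $\cS$ as well.
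\end{itemize}
Call the guess $(w,u)$ of a $+-$ triple \textit{special}. If it is true, then $t=v$ lies in the same triple. In every other guess $(y,z)$, the vertex $y$ has a neighbour in its own triple, so it cannot be $t$ if $b$ and $s$ lie in another triple. Thus, given two guesses from different triples, we can name them $(y,z)$ and $(y',z')$ so that $y\neq t$ whenever $(y',z')$ is true: if one of them is special, let it be $(y',z')$. Query $yz'$. If it is a non-edge, then $(y,z)$ is false. If it is an edge, then $(y',z')$ is false. Discard the false guess, and repeat until all remaining guesses come from one triple. At most two remain.

Finally, consider the vertex $z$ that beat the last centre of a $++$ triple, if there is one. If $z$ was later beaten by an end of a $++$ triple with centre $u$, add the \textit{extra guess} $(u,z)$.

Step 2 makes one query for each deleted vertex, and Step 3 makes at most one for each vertex that was not deleted. Together they make at most $n$ queries.

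\begin{claim}\label{suspects}
If the input is a scorpion, then $b=y^*$, or $s=z^*$, or one of the remaining guesses is true.
\end{claim}

\begin{proof}
A true guess is never discarded, so it is enough for it to be listed.

Suppose first that $s$ and $t$ meet in a duel, and let $x$ be the one of them that is in $\cB$. Assume that $x$ is the end $v$ of a $+-$ triple. If $x=s$ then $u=t$. If $x=t$, then either $u=s$, or $u=b$ and $w=s$. So $s$ and $t$ both lie in this triple. The first opponent of $x$ lies outside the triple, and is therefore not $s$ or $t$. Nor is it $b$, since $b\in\cS$ puts $b$ in the triple of $s$. Hence $x$ loses its first duel, and $s,t$ never meet, a contradiction.

So $x$ lies in a $++$ triple, and its opponent lies outside that triple. Since $x$ has a neighbour in the triple, $x=t$ is an end and $b$ is the centre. Centres precede ends in $\cB$, so $b$ was beaten earlier, necessarily by $s$. Only $t$ can beat $s$. Hence $s$ beat all the later centres too, and the extra guess is $(b,s)$.

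Now suppose that $s$ and $t$ do not meet. Then $s$ is never deleted from $\cS$. If $b\in\cS$, then $b$ and $s$ are $u$ and $w$, in some order, in a $+-$ triple, or $s$ is the centre and $b$ an end of a $--$ triple. In both cases $(b,s)$ is listed. If $b\in\cB$ and $b$ is deleted, then it is beaten by $s$, and $z^*=s$.

It remains to consider the case that $b\in\cB$ is never deleted. If $\cS$ does not become empty, then $y^*=b$. If it does, then $s\in\cB$. Either $s$ is an end of a $++$ triple whose other end is $b$, and $(b,s)$ is listed, or $s=v$ and $t=u$ in a $+-$ triple. In the latter case $t$ was beaten by a neighbour other than $s$, that is, by $b$. From then on $y=b$, so $y^*=b$.
\end{proof}

\noindent\textbf{Step 4.}
Let $P$ consist of $y^*$ and the first entries of the remaining guesses, and let $Q$ consist of $z^*$ and their second entries. Each set has at most four elements. Query four pairs at each vertex of $P$, and \textit{keep} the vertex if at least three are edges. Then $s$ and $t$ are not kept, and $b$ is kept if it is in $P$. Query all pairs between kept vertices and $Q$. Call $z\in Q$ \textit{good} if it is not kept and has no kept neighbour. If $s\in Q$, then $s$ is good. If $b\in P$, then no other vertex is good.

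If some vertex is good, declare a good vertex to be the sting, preferring $z^*$. This is correct if $b\in P$. It is also correct if $b\notin P$, since then $s=z^*$ by Claim \ref{suspects}. If no vertex is good, then $s\notin Q$, and Claim \ref{suspects} gives $b=y^*$. We then declare $y^*$ to be the body, or reject if it is undefined.

\medskip\noindent\textbf{Step 5.}
Querying all pairs at $s$ reveals $t$, querying those at $t$ then reveals $b$, and querying those at $b$ reveals $s$. Starting from the declared vertex, query all pairs at three vertices in this way. Accept if and only if the answers exhibit a scorpion.

The total number of queries is at most $(\frac23n+8)+n+32+3n$.
\end{proof}

\subsection{Four lemmas}

The first lemma supplies the steps that cannot change the value of $f$. Its proof is the counting argument of Rivest and Vuillemin \cite{RV}.

\begin{lemma}\label{toggle}
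Let $f$ be a graph property, and let $A,B$ be disjoint twin sets of $G$. Suppose that $|B|=p$ is a prime, $2^{|A|}<p$, and $|A|p>2D(f)$. Then reversing the signs of all pairs between $A$ and $B$ does not change $f(G)$.
\end{lemma}

\begin{proof}
For $F\subseteq A\times B$, let $g(F)$ be the value of $f$ when the edges between $A$ and $B$ are replaced by $F$. The function $g$ is invariant under permutations of $A$ and of $B$, so $g(T\times B)=\psi(|T|)$ for some $\psi:\{0,\dots,|A|\}\to\{0,1\}$. The pairs between $A$ and $B$ all have the same sign in $G$, so it suffices to show that $\psi$ is constant.

Suppose it is not. Since $\psi$ takes one of its values more than $|A|/2$ times, its interpolating polynomial has degree $j>|A|/2$. Fix $A'\subseteq A$ of size $j$. The sum $\sum_{T\subseteq A'}(-1)^{|T|}\psi(|T|)$ is, up to sign, the $j$th difference of this polynomial. So it is non-zero, and its absolute value is less than $p$. A cyclic permutation of $B$ splits the subsets of $A'\times B$ into orbits of size $p$ and the fixed sets $T\times B$. As $p$ is odd,
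\[
\sum_{F\subseteq A'\times B}(-1)^{|F|}g(F)\equiv\sum_{T\subseteq A'}(-1)^{|T|}\psi(|T|)\not\equiv0\pmod p .
\]
But $D(f)<jp$, so every transcript omits a pair of $A'\times B$. The sets $F$ with a given transcript therefore contribute $0$ to the left side, a contradiction.
\end{proof}

The second lemma says that a sparse partial graph leaves room for large twin sets. The colouring it uses is standard for homomorphisms of edge-coloured graphs; compare \cite{AM}.

\begin{lemma}\label{classes}
For every $0<\eta<1$ there are $d,q$ such that the following holds for large $n$. Let $\Gamma$ be sparse and $|S|\leq4$. There are a set $X\supseteq S$ with $|X|\leq\eta n$, and a partition of $V\setminus X$ into at most $q$ \textit{classes}, each of size at least $\eta n/(4q)$, such that:
\begin{enumerate}[(a)]
\item $d_\Gamma(v)\leq d$ for $v\notin X$, and no pair of $\Gamma$ lies inside a class.
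\item The pairs of $\Gamma$ between two given classes all have the same sign. So do the pairs between a given class and a given vertex of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\lceil 40/\eta\rceil$ and $H=\{v:d_\Gamma(v)>d\}$, so that $|H|\leq\eta n/4$. Colour $V\setminus H$ with $d^2+1$ colours, so that vertices joined by a path of one or two pairs of $\Gamma$ avoiding $H$ get different colours. A vertex $v\notin H$ is then linked to at most one vertex of each colour, and to none of its own colour. The \textit{type} of $v$ records its colour and, for each colour, the sign of this link, or its absence.

Say that $v\notin H$ \textit{fits} a function $\sigma:H\to\{+,-\}$ if every pair $vw\in\Gamma$ with $w\in H$ has sign $\sigma(w)$. A uniformly random $\sigma$ is fitted by $v$ with probability at least $2^{-d}$. So there are functions $\sigma_1,\dots,\sigma_h$, with $h$ depending only on $\eta$, such that all but $\eta n/4$ vertices outside $H$ fit one of them. Classify the vertices outside $H\cup S$ that fit some $\sigma_j$ by their type and the least such $j$. This gives at most $q=(d^2+1)3^{d^2+1}h$ classes. Let $X$ consist of the unclassified vertices and of all classes smaller than $\eta n/(4q)$. Then $|X|\leq\frac34\eta n+4$.

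Part (a) is clear. For (b), the sign of a pair between a class and a vertex $w$ is $\sigma_j(w)$ if $w\in H$. Otherwise it is determined by the type of the class and the colour of $w$.
\end{proof}

The third lemma moves one partial graph into a position compatible with another. Its last step is the exchange argument of Sauer and Spencer \cite{SS}.

\begin{lemma}\label{packing}
Let $0<\gamma<1$ and $K\geq1$. Let $L$ be sufficiently large in terms of $\gamma$ and $K$, and $n$ sufficiently large in terms of all three. Let $\Gamma,\Lambda$ be sparse, and put $Y=\{v:d_\Lambda(v)>L\}$. Suppose we are given the following.
\begin{enumerate}[(i)]
\item Sets $A_+$ and $A_-$, each of at least $\gamma n$ vertices with $d_\Lambda\leq K$. Every pair of $\Lambda$ meeting $A_+$ is positive, and every pair of $\Lambda$ between $A_-$ and $Y$ is negative.
\item A set $I$ with $|I|\leq4$, such that every vertex outside $I$ has at least $\gamma n$ possible neighbours in $\Gamma$. An injection $\iota:I\to A_-$, which maps the pairs of $\Gamma$ inside $I$ compatibly with $\Lambda$, and such that no positive pair of $\Lambda$ has exactly one end in $\iota(I)$.
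\item A set $U\subseteq V\setminus I$ of at least $\gamma n$ vertices, with no positive pair of $\Gamma$ between $U$ and $I$.
\end{enumerate}
Then there is a permutation $\pi$ of $V$ such that $\pi\Gamma$ is compatible with $\Lambda$, and every vertex of $Y$ is the image of some $u\in U$ with $d_\Gamma(u)\leq L$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{classes} to $\Gamma$ with $\eta=\gamma/2$. Some class meets $U$ in a set $B$ of size at least $\beta n$, where $\beta=\gamma/(2q)$. No two vertices of $B$ are linked in $\Gamma$, and each has $d_\Gamma\leq d$. For $u\notin B$, all pairs of $\Gamma$ between $u$ and $B$ have the same sign $\sigma(u)$. If there are none, put $\sigma(u)=-$. By (iii), $\sigma$ is negative on $I$.

Take $L\geq40(K+1)(d+1)/\beta$ and $M=\lceil80(L^2+1)/\beta\rceil$, and let $X=I\cup\{u:d_\Gamma(u)>M\}$. Then $X\cap B=\emptyset$, and for large $n$,
\begin{equation}\label{room}
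(K+1)(d+1)|Y|\leq\tfrac14\beta n,\qquad (L^2+1)|X|\leq\tfrac14\beta n .
\end{equation}
We refer to the vertices of $\Lambda$ as \textit{positions}, and place the vertices of $\Gamma$ on distinct positions in five steps. A \textit{clash} is a pair of $\Gamma$ placed on a pair of $\Lambda$ of the opposite sign.

\begin{enumerate}
\item Fill the positions of $Y$ with a set $B_1\subseteq B$.

\item Place $I$ by $\iota$. Then place each $u\in X\setminus I$ in $A_{\sigma(u)}$, at distance at least $3$ from all earlier positions of $X$, where distance is measured along pairs of $\Lambda$ that avoid $Y$. At most $(L^2+1)|X|$ positions are excluded. Let $Z$ be the set of positions outside $Y\cup\pi(X)$ that are linked to $\pi(X)$, so that $|Z|\leq K|X|$.

\item Place each $u\notin X$ that is linked to $B_1$ in $\Gamma$ on a position of $A_{\sigma(u)}\setminus Z$ that is not linked to any earlier position of this step. At most $(K+1)(|X|+d|Y|)$ positions are excluded.

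So far there is no clash. No pair of $\Gamma$ lies inside $B_1$. A pair between $B_1$ and $u$ has sign $\sigma(u)$, and so does any pair of $\Lambda$ between $Y$ and $\pi(u)$. Finally, the positions used in steps 2 and 3 are linked to each other only inside $\iota(I)$.

\item Fill the positions $z\in Z$ one at a time. If every pair $z\pi(u)\in\Lambda$ with $u\in X$ has sign $\sigma(u)$, the candidates for $z$ are the vertices of $B$. Otherwise, by (i), some such pair is positive while $\sigma(u)=-$. Then $u\notin I$ by (ii), and by step 2 the position $z$ is linked to no other position of $\pi(X)$. The candidates in this case are the possible neighbours of $u$ in $\Gamma$.

In both cases there are at least $\beta n$ candidates, and none of them clashes with $X$. We exclude the vertices already placed. We also exclude every vertex linked in $\Gamma$ to a vertex outside $X$ whose position is linked to $z$; there are at most $LM$ of these. By \eqref{room} a candidate remains, and placing it on $z$ creates no clash.

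\item Call the remaining vertices \textit{free}. There are at least $n/2$ of them. They lie outside $X$ and are not linked to $B_1$, while the remaining positions lie outside $Y$ and are not linked to $\pi(X)$. Place the free vertices so as to minimize the number of pairs of $\Gamma$ that have a free end and land on a pair of $\Lambda$.

Suppose that a free vertex $v$ lies in such a pair. At most $M$ vertices $v'$ are linked to $v$ in $\Gamma$. For at most $LM$ vertices $v'$ there is a $u$ with $uv'\in\Gamma$ and $\pi(u)\pi(v)\in\Lambda$, because such a $u$ is not in $X$. For at most $LM$ vertices $v'$ there is a $u$ with $uv\in\Gamma$ and $\pi(u)\pi(v')\in\Lambda$, because such a $u$ is not in $B_1$. Exchange $v$ with a free vertex $v'\neq v$ of none of these three kinds. Afterwards no pair at $v$ or $v'$ lands on $\Lambda$, which contradicts minimality.
\end{enumerate}
The resulting permutation has no clash.
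\end{proof}

The last lemma shows that an easy property depends on the presence of extreme vertices.

\begin{lemma}\label{constant}
Let $\gamma>0$, let $n$ be sufficiently large, and let $f$ be a graph property with $D(f)\leq5n$. Then $f$ is constant on the graphs with no $\gamma$-low vertex. It is also constant on the graphs with no $\gamma$-high vertex.
\end{lemma}

\begin{proof}
By taking complements, it suffices to prove the first statement. We may assume $\gamma\leq\frac15$. Split $V$ into nearly equal parts $V_+$ and $V_-$. During a run of the algorithm, call a vertex \textit{old} once it has appeared in $40$ answered queries. Answer a query with $-$ if one of its ends is in $V_-$ and the other is old, and with $+$ otherwise. Let $\Lambda$ be the resulting transcript, and define $L$ and $Y$ as in Lemma \ref{packing}, with $K=40$.

At most $n/4$ vertices have $d_\Lambda>40$. The others are never old when they are queried. Let $A_+$ consist of those in $V_+$; all their pairs are positive. Let $A_-$ consist of those in $V_-$ that have no positive pair to $Y$. A positive pair between $V_-$ and $y\in Y$ is among the first $40$ queries at $y$, so this condition excludes at most $40|Y|\leq400n/L$ vertices. For large $L$, both sets have at least $n/5$ elements.

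Let $G$ have no $\gamma$-low vertex, and let $\Gamma$ be its transcript. Lemma \ref{packing} applies with $I=\emptyset$ and $U=V$, so some graph completes both $\pi\Gamma$ and $\Lambda$. Hence $f(G)$ is the output of the algorithm on $\Lambda$, which does not depend on $G$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Assume for a contradiction that, for infinitely many $n$, there is a non-trivial property $f=f_n$ with $D(f)\leq(\frac{14}{3}-\varepsilon_0)n$. All asymptotic statements refer to this sequence of $n$, and we pass to subsequences freely. Fix $\varepsilon=\varepsilon_0/10$, which we may take to be small.

Call a graph \textit{ordinary} if it has no $\frac14$-extreme vertex. By Lemma \ref{constant}, after replacing $f$ by $1-f$ if necessary, $f$ vanishes on ordinary graphs. The same lemma then shows that, for every $\gamma\leq\frac14$ and large $n$, each graph with $f=1$ has both a $\gamma$-low and a $\gamma$-high vertex.

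For $j\geq4$, let $r_n(j)$ be the least number of $\frac1j$-extreme vertices in a graph with $f=1$. A balanced completion of a transcript shows that $r_n(j)\leq40$, since its $\frac1j$-extreme vertices lie in more than $n/4$ pairs of the transcript. By a diagonal argument, we may assume that $r_n(j)$ is eventually constant in $n$ for each $j$. The limit is non-increasing in $j$, so it equals some $r\geq2$ for all large $j$. Thus:
\begin{equation}\label{extremal}
\parbox{0.8\textwidth}{For every $\gamma>0$ and all large $n$, each graph with $f=1$ has at least $r$ vertices that are $\gamma$-extreme.}
\end{equation}
Call $G$ \textit{minimal} if $f(G)=1$ and, for some $\gamma>0$ independent of $n$, the set $S$ of its $\gamma$-extreme vertices has size exactly $r$. Minimal graphs exist, by the choice of $r$.

\begin{claim}\label{stars}
Let $G$ be minimal, and let $\Gamma$ be a certificate for $G$. Then each vertex of $S$ lies in $n-o(n)$ pairs of $\Gamma$ of the same sign.
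\end{claim}

\begin{proof}
A balanced completion of $\Gamma$ has $f=1$, and none of its vertices outside $S$ is $\frac\gamma3$-extreme. By \eqref{extremal}, for every $\delta<\gamma/3$ and large $n$, all vertices of $S$ are $\delta$-extreme in it. So each has fewer than $2\delta n+2$ possible neighbours in $\Gamma$, or fewer than $2\delta n+2$ possible non-neighbours.
\end{proof}

In particular $D(f)\geq rn-o(n)$, so $r\leq4$. We call a vertex of $S$ \textit{low} if it has $o(n)$ neighbours, and \textit{high} if it has $o(n)$ non-neighbours. Both kinds occur. The next claim is the copying argument.

\begin{claim}\label{cloning}
Let $G$ be minimal, let $a\in S$ be high, let $\Gamma$ be a sparse certificate for $G$, and fix $0<\eta<1$. There is a set $X\supseteq S$ with $|X|\leq\eta n$, such that all but $O(1)$ vertices $x\notin X$ lie in a pair $xw\in\Gamma$ with
\[
w\in X\setminus\{a\}\qquad\text{and}\qquad G(xw)\neq G(aw).
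\]
\end{claim}

\begin{proof}
Take $X,d,q$ and the classes $C_1,C_2,\dots$ from Lemma \ref{classes}. Put
\[
\delta=\min\Big\{\frac{\eta}{16q},\frac{\gamma}{16(d+q)}\Big\},\qquad k=\lceil11/\delta\rceil,
\]
and choose a prime $p$ with $\delta n\leq p\leq2\delta n$. Suppose that $kq$ vertices outside $X$ lie in no pair as in the statement. Then some class contains a set $A$ of $k$ such vertices. We will turn them into twins of $a$.

In each class $C_i$, choose a set $B_i\subseteq C_i\setminus A$ of size $p$ that contains all vertices of $C_i$ linked to $A$ in $\Gamma$. Pick some $x_i\in B_i$, and let $B=\bigcup_iB_i$. Obtain $G_1$ from $G$ by the following changes.
\begin{itemize}
\item For $w\notin A\cup B$, give all pairs between $w$ and $B_i$ the same sign. This is the sign of the pairs of $\Gamma$ among them, if there are any, and $G(x_iw)$ otherwise.
\item Do the same between $B_i$ and $B_j$ for $i\neq j$, between $B_i$ and $A$, and inside $B_i$, using the sign $-$ where $\Gamma$ has no pair.
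\item For $w\notin A\cup B\cup\{a\}$, give all pairs between $w$ and $A$ the sign $G(aw)$.
\item Give all pairs inside $A\cup\{a\}$ the same sign, agreeing with the pairs of $\Gamma$ between $A$ and $a$.
\end{itemize}
By Lemma \ref{classes}, these rules are well defined, and all but the third clearly respect $\Gamma$. So does the third: a vertex $w$ as in that rule which is linked to $A$ lies in $X\setminus\{a\}$, and the link has sign $G(aw)$ by the choice of $A$. Hence $f(G_1)=1$.

The sets $A$ and $B_i$ are twin sets of $G_1$, and $kp>2D(f)$. Whenever the sign between $A$ and $B_i$ differs from the sign between $a$ and $B_i$, reverse it. By Lemma \ref{toggle}, $f$ does not change. Now $A\cup\{a\}$ is a twin set, and each $B_i$ still is. Applying Lemma \ref{toggle} once more if necessary, we make all pairs between $A\cup\{a\}$ and $B_1$ negative. Call the result $G_2$. Then $f(G_2)=1$.

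The vertices of $A\cup\{a\}$ have at least $p$ non-neighbours and at least $n/2$ neighbours in $G_2$. The degree of a vertex of $B_i$ differs from the degree of $x_i$ in $G$ by at most $(d+q)p+k+1$, which is less than $\gamma n/2$. The degree of any other vertex has changed by at most $qp+k$. So all $\delta$-extreme vertices of $G_2$ lie in $S\setminus\{a\}$, contradicting \eqref{extremal}.
\end{proof}

Fix a minimal graph $G_0$, with set $S$ and constant $\gamma_0$. Call $u\in S$ \textit{plain} if it is adjacent to every other high vertex of $S$, and to no other low vertex of $S$. In other words, $S\setminus\{u\}$ does not tell $u$ apart from a typical vertex. Complementing $f$ and $G_0$ exchanges low and high, and preserves $r$ and plainness. We distinguish three cases.

\medskip\noindent\underline{\textbf{Case 1} ($r=4$, or $r=3$ and some vertex is plain)}

\smallskip\noindent If $r=3$, we complement if necessary so that there is a plain high vertex $a$. Let $I$ be the set of low vertices.

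\medskip\noindent\underline{\textbf{Case 2} ($r=3$ and no vertex is plain)}

\smallskip\noindent We may assume that there are two low vertices $c,c'$ and one high vertex. Then $c$ and $c'$ are adjacent. Indeed, otherwise a low vertex adjacent to the high one would be plain, and if there were no such vertex, the high one would be plain. Let $I=\{c,c'\}$.

\medskip\noindent\underline{\textbf{Case 3} ($r=2$)}

\smallskip\noindent We may assume that the high vertex $a$ and the low vertex $c$ are not adjacent, so that $a$ is plain. We show that $c$ has a neighbour. Suppose not, and consider the property $f'$ on $n-1$ vertices obtained by adding an isolated vertex and applying $f$. It has $D(f')\leq5(n-1)$, and $G_0-c$ has no $\gamma_0$-low vertex. By Lemma \ref{constant}, $f'=1$ on graphs whose degrees are all close to $n/2$. This gives a graph with $f=1$ and a single $\frac14$-extreme vertex, contradicting \eqref{extremal}. So $c$ has a neighbour $c'\notin S$. Let $I=\{c,c'\}$.

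\medskip
In all cases, let $\Gamma_0$ be the transcript of $G_0$, together with the pairs of $G_0$ inside $S\cup I$. It is a sparse certificate. Every vertex outside $I$ has at least $\gamma_0n$ possible neighbours in $\Gamma_0$. Let $U$ be the set of vertices outside $S\cup I$ that have, in $\Gamma_0$, a positive pair to each high vertex and no positive pair to $I$. By Claim \ref{stars}, and because a vertex outside $S$ has at least $\gamma_0n$ non-neighbours in $G_0$, we have $|U|\geq\gamma_0n-o(n)$.

Put $m=\lceil\varepsilon n\rceil$, $K=\lceil40/\varepsilon\rceil$ and $\gamma=\frac12\min\{\gamma_0,\varepsilon\}$, and take $L\geq K$ from Lemma \ref{packing}. We run the algorithm against the following adversary. Here a positive pair is \textit{isolated} if it meets no other positive pair among the answers given so far.

\begin{itemize}
\item[] \textbf{Stage 1.} Answer $+$ until at most $m$ vertices have appeared in no query. Let $R$ be the set of these vertices, so that $m-1\leq|R|\leq m$.
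\item[] \textbf{Stage 2.} Answer $-$ if some end of the query lies in $R$ and has appeared in fewer than $K$ earlier queries, and answer $+$ otherwise. Continue until $n-3m$ vertices outside $R$ lie in negative pairs.
\item[] \textbf{Stage 3} (Cases 2 and 3 only)\textbf{.} Answer $+$ as long as there are more than $m$ isolated pairs.
\end{itemize}

\begin{claim}\label{adversary}
The algorithm does not halt before the stages are completed. The partial graph $W$ of answers at the end of the stages satisfies the hypotheses of Lemma \ref{packing}, with $\Lambda=W$, $\Gamma=\Gamma_0$, and the above $I$ and $U$. Moreover, $|W|\geq n-3m$ in Case 1, and $|W|\geq\frac53(n-3m)$ in Cases 2 and 3.
\end{claim}

\begin{proof}
Let $\Lambda$ be the set of answers at any moment during the stages. At most $m/4$ vertices have $d_\Lambda>K$. At least $2m$ vertices lie in no negative pair. Let $A_+$ consist of those among them with $d_\Lambda\leq K$.

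Suppose that no query has been answered in Stage 3. Let $A_-$ be the set of vertices that have appeared in no query (during Stage 1), or the set of vertices of $R$ with $d_\Lambda\leq K$ (afterwards). All pairs at $A_-$ are negative, and $|A_-|\geq m/2$. Let $\iota$ map $I$ to pairwise unlinked vertices of $A_-$.

Suppose instead that some query has been answered in Stage 3. A query destroys at most two isolated pairs, so at least $m-1$ remain. At least $m/2$ of them have both ends with $d_\Lambda\leq K$. Let $A_-$ be the set of ends of those pairs, and let $\iota$ map the edge $cc'$ onto one of them.

Either way the hypotheses of Lemma \ref{packing} hold, so $\Lambda$ has a completion with $f=1$. The lemma also applies to the transcript of an ordinary graph, with $I=\emptyset$ and $U=V$. So $\Lambda$ has a completion with $f=0$ too, and the algorithm cannot halt.

After Stage 2 there are at least $n-3m$ negative pairs. In Cases 2 and 3, consider the graph of positive pairs of $W$. It has at most $m$ isolated vertices and at most $m$ components with two vertices. A component with $\ell\geq3$ vertices has at least $\frac23\ell$ edges, so there are at least $\frac23(n-3m)$ positive pairs.
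\end{proof}

Apply Lemma \ref{packing}, and relabel $G_0$ and $\Gamma_0$ so that $\pi$ is the identity. Let $G$ be a balanced completion of $\Gamma_0\cup W$, and let $Y=\{v:d_W(v)>L\}$. Then $f(G)=1$, $Y\subseteq U$, and $d_{\Gamma_0}\leq L$ on $Y$.

A vertex outside $S\cup Y$ has at least $\gamma_0n-L$ possible neighbours in $\Gamma_0\cup W$, and at least as many possible non-neighbours. A vertex of $Y$ has at least $\gamma n-L$ possible neighbours in $A_+$, and at least as many possible non-neighbours in $A_-$. So no vertex outside $S$ is $\frac\gamma3$-extreme in $G$, and by \eqref{extremal}, $G$ is minimal with the same set $S$. Since $G$ completes $\Gamma_0$, it has the same low, high and plain vertices as $G_0$.

Let $\Gamma$ be the transcript of $G$. It contains $W$. By Claim \ref{stars}, and since $S\cap Y=\emptyset$,
\begin{equation}\label{atS}
\Gamma\setminus W\text{ has at least }rn-o(n)\text{ pairs that meet }S .
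\end{equation}

\begin{claim}\label{extra}
If there is a plain high vertex $a$, then $\Gamma\setminus W$ has at least $(1-3\varepsilon)n-o(n)$ pairs that avoid $S$.
\end{claim}

\begin{proof}
Apply Claim \ref{cloning} with $\eta=\varepsilon/K$, and choose one pair $xw$ for each $x\notin X$ that has one. These pairs are distinct, and there are at least $(1-\varepsilon)n-O(1)$ of them. We discard three kinds.

First, suppose $w\in S$. As $a$ is plain, $G(aw)$ is the sign of all but $o(n)$ pairs at $w$. So there are $o(n)$ pairs of this kind.

Second, suppose $xw$ is a positive pair of $W$. Then $w$ is one of the $o(n)$ non-neighbours of $a$. Every vertex of $U$ is adjacent to $a$, so $w\notin Y$, and there are at most $L\cdot o(n)$ pairs of this kind.

Third, suppose $xw$ is a negative pair of $W$. By the rule of Stage 2, either $x\in R$, or $xw$ is among the first $K$ queries at $w$. So there are at most $m+K|X|\leq2\varepsilon n+1$ pairs of this kind.

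The remaining pairs avoid $S$ and are not in $W$.
\end{proof}

We now add up $|W|$, the pairs of \eqref{atS}, and those of Claim \ref{extra}. Up to an error of $o(n)$, we find that $|\Gamma|$ is at least
\[
\begin{array}{ll}
(1-3\varepsilon)n+4n & \text{in Case 1 with } r=4,\\[2pt]
(1-3\varepsilon)n+3n+(1-3\varepsilon)n & \text{in Case 1 with } r=3,\\[2pt]
(\frac53-5\varepsilon)n+3n & \text{in Case 2},\\[2pt]
(\frac53-5\varepsilon)n+2n+(1-3\varepsilon)n & \text{in Case 3}.
\end{array}
\]
In every case $D(f)\geq|\Gamma|\geq(\frac{14}{3}-8\varepsilon)n-o(n)$. Since $8\varepsilon<\varepsilon_0$, this contradicts our assumption.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{main} shows that the scorpion property, the classical example of an easy graph property, is asymptotically the easiest one. The error term in the upper bound is a constant, while our proof of the lower bound gives no explicit error term.

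One can ask Problem \ref{problem} for other measures. For quantum query complexity, the minimum over non-trivial graph properties is $\sqrt n$ up to logarithmic factors \cite{SYZ}. For randomized query complexity and for the degree as a real polynomial it is linear in $n$, and we do not know the constants. Lemma \ref{toggle} needs only a bound on the degree, but Lemma \ref{constant} and Claim \ref{adversary} use a deterministic algorithm in an essential way.

Finally, we expect that the lower bound can be sharpened to match the upper bound more closely.

\begin{conjecture}
$\mu(n)=\frac{14}{3}n+O(1)$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AM} N. Alon and T. H. Marshall. Homomorphisms of edge-colored graphs and Coxeter groups. \textit{J. Algebraic Combin.} 8 (1998), 5--13.

\bibitem{BEL} M. R. Best, P. van Emde Boas and H. W. Lenstra, Jr. A sharpened version of the Aanderaa--Rosenberg conjecture. Report ZW 30/74, Mathematisch Centrum, Amsterdam, 1974.

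\bibitem{Bollobas} B. Bollob\'as. \textit{Extremal Graph Theory}. Academic Press, 1978.

\bibitem{BE} B. Bollob\'as and S. E. Eldridge. Packings of graphs and applications to computational complexity. \textit{J. Combin. Theory Ser. B} 25 (1978), 105--124.

\bibitem{CDN} R. Curticapean, S. D\"oring and D. Neuen. Counting small induced subgraphs: scorpions are easy but not trivial. \textit{Proc. ESA 2025}; arXiv:2505.22300.

\bibitem{KSS} J. Kahn, M. Saks and D. Sturtevant. A topological approach to evasiveness. \textit{Combinatorica} 4 (1984), 297--306.

\bibitem{Karpas} I. Karpas. Lower bounds for sensitivity of graph properties. arXiv:1609.05320, 2016.

\bibitem{RV} R. L. Rivest and J. Vuillemin. On recognizing graph properties from adjacency matrices. \textit{Theoret. Comput. Sci.} 3 (1976), 371--384.

\bibitem{Rosenberg} A. L. Rosenberg. On the time required to recognize properties of graphs: a problem. \textit{SIGACT News} 5(4) (1973), 15--16.

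\bibitem{SS} N. Sauer and J. Spencer. Edge disjoint placement of graphs. \textit{J. Combin. Theory Ser. B} 25 (1978), 295--302.

\bibitem{Sun} X. Sun. An improved lower bound on the sensitivity complexity of graph properties. \textit{Theoret. Comput. Sci.} 412 (2011), 3524--3529.

\bibitem{SYZ} X. Sun, A. C. Yao and S. Zhang. Graph properties and circular functions: how low can quantum query complexity go? \textit{Proc. 19th IEEE Conference on Computational Complexity} (2004), 286--293.

\bibitem{Turan} G. Tur\'an. The critical complexity of graph properties. \textit{Inform. Process. Lett.} 18 (1984), 151--153.

\end{thebibliography}

\end{document}
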